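\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\epe}{\ensuremath{\varepsilon_K^\prime/\varepsilon_K}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{ISOSPIN BREAKING IN \epe\ USING LARGE $N_c$ AND $\ell_7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong isospin-breaking correction $\Omega$ to \epe\ is related to the
$SU(2)$ constant $\ell_7$, now known from the lattice. The relation is exact
in the chiral limit and, for any quark masses, at large $N_c$. At one loop it
removes $L_7$ and most of the scale dependence. Estimating the one remaining
weak coupling, we find $\Omega=0.05\pm0.05$, against the current $0.16\pm0.08$
and $0.35\pm0.07$, and $\epe=(20.5\pm6.6)\cdot10^{-4}$.
\end{abstract}

\section{Introduction}

We give a new determination of the effect of $\delta m=m_d-m_u$ on \epe.
Bijnens and Prades~\cite{BP} computed this ratio in the chiral limit at NLO in
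$1/N_c$, and found $(34\pm18)\cdot10^{-4}$ after correcting for isospin
breaking and final state interactions. The isospin-symmetric matrix elements
have since been computed on the lattice, giving
$(21.7\pm8.4)\cdot10^{-4}$~\cite{RBC}. The isospin-breaking correction still
comes from analytic work; a lattice treatment is discussed in~\cite{CL}.

The mass difference multiplies the QCD-penguin part of \epe\ by $1-\Omega$, with
\begin{equation}
\Omega=\frac1\omega\frac{{\rm Im}A_2}{{\rm Im}A_0}
=\frac{2}{3\omega}\frac{A_{+0}}{A_{+-}}\,,\qquad
\frac1\omega=\frac{{\rm Re}A_0}{{\rm Re}A_2}=22.36\,.
\end{equation}
Here $A_{+0}$ and $A_{+-}$ are the QCD-penguin amplitudes for
$K^+\to\pi^+\pi^0$ and $K^0\to\pi^+\pi^-$, with strong phases removed. We work
to first order in $\delta m$ and at $\alpha=0$.

Two values are in use. One-loop Chiral Perturbation Theory (ChPT) gives
$\Omega=0.159\pm0.082$, the error coming mainly from $L_7$ and from the chiral
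scale~\cite{CGPR}. The nonet scheme gives $0.35\pm0.07$~\cite{BG}. Earlier work
is in~\cite{early,GV,WM,CENP}; model counterterms had suggested a small value,
$0.08\pm0.05$, in~\cite{WM}. We use the one-loop amplitudes of~\cite{CGPR,CENP}
and the lattice result for $\ell_7$ of~\cite{l7}. The relation between $\Omega$
and $\ell_7$ is, to our knowledge, new.

\section{Large $N_c$ and the chiral limit}
\label{limits}

Let $P^{0,3}=\bar ui\gamma_5u\pm\bar di\gamma_5d$, $\hat m=(m_u+m_d)/2$ and
$R=(m_s-\hat m)/\delta m$. We measure the isoscalar content of the $\pi^0$ by
the renormalization-group invariants
\begin{equation}
z=\frac{\la0|P^0|\pi^0\ra}{\la0|P^3|\pi^0\ra}\,,\qquad \zeta=4Rz\,.
\end{equation}
The neutral isovector axial current has divergence $2\hat mP^3-\delta m\,P^0$.
Hence $M_{\pi^+}^2-M_{\pi^0}^2=B\,\delta m\,z$ up to relative $O(\hat m)$, where
$B$ and $F$ are the constants of $SU(2)$ ChPT. This splitting equals
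$2B^2\delta m^2\ell_7/F^2$~\cite{GL84}, so for $\hat m\to0$
\begin{equation}
\label{zeta}
\zeta=8Bm_s\,\ell_7/F^2\,.
\end{equation}
The relation we shall establish is
\begin{equation}
\label{main}
A_{+0}=\sqrt2\,z\,A_{+-}\,,\qquad\mbox{that is}\qquad
\Omega=\Omega_0\,\zeta\,,\quad \Omega_0=\frac{\sqrt2}{6\omega R}\,.
\end{equation}

Take first $N_c\to\infty$ at fixed $m_s\neq\hat m$, after expanding in
$\delta m$. The state $\eta_q\sim\bar uu+\bar dd$ is degenerate with the pion up
to $O(1/N_c)$, while their mixing matrix element is $O(N_c^0\,\delta m)$. The
mixing angle is therefore $O(N_c\,\delta m)$, and all other effects of
$\delta m$ are smaller by $1/N_c$. In the planar limit
$\la0|P^0|\eta_q\ra=\la0|P^3|\pi^3\ra$, so this angle is $z$.

The leading diagrams of the penguins $Q_4$ and $Q_6$, both of the form
$\sum_q(\bar sq)(\bar qd)$, have a single flavour trace. Their vertex for one
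kaon and two non-strange mesons is thus a multiple of $\sum_aK_{sa}(P^2)_{ad}$,
with $P$ the $2\times2$ matrix of $\pi$ and $\eta_q$. Now
$(P^2)_{ud}=\sqrt2\,\eta_q\pi^+$ and $(P^2)_{dd}=\pi^+\pi^-+\cdots$. This gives
(\ref{main}) up to relative $O(1/N_c)$, for any $m_s$ and $\hat m$.

Take next lowest order in the chiral expansion, at any $N_c$. Write the $\pi^0$
as ${\rm diag}(c_u,c_d,c_s)$, with $c_u-c_d=\sqrt2$ and $c_u+c_d=\sqrt2z$. The
octet vertex, given in the first line of Table~\ref{tab}, yields
$A_{+0}=(c_u+c_d)A_{+-}$. This is again (\ref{main}).

The last step also holds for the nonet Lagrangian of~\cite{BG}, with singlet
mass $m_0$. There the $\pi^0$ satisfies
$(2Bm_a-M_\pi^2)c_a=-\frac13m_0^2\sum_bc_b$, so
\begin{equation}
\label{nonet}
\zeta=1+6\,(M_K^2-M_\pi^2)/m_0^2\,.
\end{equation}
The octet result $\zeta=1$ is the limit $m_0\to\infty$. In the nonet scheme the
$\eta'$ therefore enhances $\Omega$ and $\ell_7$ by the same factor.

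\section{$Q_6$ to all orders in the quark masses}
\label{model}

Scalar exchange is absent from both limits, but is known to matter~\cite{GV}.
We now show that it leaves (\ref{main}) exact for the dominant operator $Q_6$
in the minimal hadronic model, where one scalar and one pseudoscalar nonet
saturate the quark densities:
\begin{equation}
{\cal L}=\tfrac12\la\partial_\mu\Phi\,\partial^\mu\Phi^\dagger\ra
-\la v(\Phi\Phi^\dagger)\ra-\tfrac12\tau(\arg\det\Phi)^2
+\tfrac12\la h(\Phi+\Phi^\dagger)\ra\,.
\end{equation}
The function $v$ and the anomaly coefficient $\tau$~\cite{anomaly} are
arbitrary, $h$ is proportional to the quark mass matrix, and $\la\ \ra$ is the
flavour trace. We work at tree level and write $\Phi=\sigma+S+iP$, with
$\sigma$ the diagonal vacuum value.

The factorized $Q_6$ is proportional to $(\Phi\Phi^\dagger)_{sd}$~\cite{sigma},
whose parity-odd part is $i[P,\sigma+S]_{sd}$. The term $[P,\sigma]_{sd}$ is the
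divergence of an axial current and does not contribute on shell. We thus need
$[P,S]_{sd}$, with $S$ to second order in $P$.

Let $D(t)=h-t\sigma$. Combined with the equations of motion, the axial and
vector $SU(3)$ invariance of the potential give, at first and second order
respectively,
\begin{equation}
\label{ward}
\{D(p^2),P\}\propto{\bf 1}\,,\qquad [S,D(t)]=[P,\partial^2P]\,,
\end{equation}
where $p^2$ and $t$ are the squared momenta of $P$ and $S$. The first equation
fixes the masses for $a\neq b$ and the flavour content of the $\pi^0$:
\begin{equation}
\label{axial}
D_a(t)+D_b(t)=(\sigma_a+\sigma_b)(M_{ab}^2-t)\,,\qquad
c_aD_a(M_{\pi^0}^2)=k\,,
\end{equation}
with $k$ independent of $a$. The second gives
\begin{equation}
\label{vector}
S_{ab}=-\sum_c\frac{M_{ac}^2-M_{cb}^2}{D_a(t)-D_b(t)}\,P_{ac}P_{cb}\,,
\end{equation}
where $M_{ac}$ is the mass of the meson carried by $P_{ac}$.

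For $K^+\to\pi^+\pi^0$ the commutator contains $S_{su}$, $S_{sd}$ and $S_{ud}$.
Writing $D_a=D_a(M_{\pi^0}^2)$ and dropping terms of $O(\delta m^2)$,
\begin{equation}
A_{+0}=(M_K^2-M_\pi^2)\sum_{a=u,d}\frac{c_a-c_s}{D_s-D_a}
-\frac{(c_u-c_d)(M_{\pi^+}^2-M_{\pi^0}^2)}{D_d(M_K^2)-D_u(M_K^2)}\,.
\end{equation}
Equation (\ref{axial}) implies
\begin{equation}
\frac{c_a-c_s}{D_s-D_a}=\frac{c_a}{D_s}\,,\qquad
(c_u-c_d)(M_{\pi^+}^2-M_{\pi^0}^2)
=(c_u+c_d)\frac{D_d-D_u}{\sigma_u+\sigma_d}\,.
\end{equation}
The whole amplitude is therefore proportional to $c_u+c_d=O(\delta m)$, and its
coefficient may be taken in the isospin limit $\sigma_u=\sigma_d=\hat\sigma$.
There $D_s=(\sigma_s+\hat\sigma)(M_K^2-M_\pi^2)$. Also
$D_d(t)-D_u(t)\propto M_S^2-t$, with $M_S$ the non-strange scalar mass. Thus
\begin{equation}
\label{allorders}
A_{+0}=(c_u+c_d)\left[\frac1{\sigma_s+\hat\sigma}
-\frac1{2\hat\sigma}\,\frac{M_S^2-M_\pi^2}{M_S^2-M_K^2}\right].
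\end{equation}

For $K^0\to\pi^+\pi^-$ the commutator is $-S_{su}P_{ud}+P_{sd}(S_{dd}-S_{ss})$.
By (\ref{vector}), $S_{su}$ gives the first term in the bracket. Every cubic
anomaly vertex contains a diagonal $P$, so only the single trace $\la v\ra$
couples a scalar to $\pi^+\pi^-$. Hence $S_{ss}$ does not contribute, and
$S_{dd}$ is the limit $\sigma_a\to\sigma_b$ of (\ref{vector}) with $b=d$, $c=u$.
By (\ref{axial}),
$M_{ac}^2-M_{cb}^2=[D_a(M_\pi^2)-D_b(M_\pi^2)]/(\sigma_a+\sigma_c)$, so this
limit gives the second term.

The bracket in (\ref{allorders}) is therefore $A_{+-}$. Since $P_{aa}$ is the
pseudoscalar density, $c_u+c_d=\sqrt2z$. This proves (\ref{main}) in the model
for all $v$, $\tau$, $m_s$ and $\hat m$.

\section{One loop}

We now drop the model and find the general correction at $O(p^4)$. The octet
Lagrangian is $G_8F_0^4W_0+G_8F_0^2\sum_iN_iW_i$~\cite{EKW}, and $N_i$ will
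stand for ${\rm Im}(G_8N_i)/{\rm Im}\,G_8$. With $u=e^{i\phi}$,
$\chi=2B_0\,{\rm diag}(m_u,m_d,m_s)$ and $\Lambda=u\lambda u^\dagger$ the weak
spurion, the vertices follow from
\begin{gather}
u_\mu=-2\partial_\mu\phi+\cdots,\qquad
\chi_+=2\chi-\{\phi,\{\phi,\chi\}\}+\cdots,\nonumber\\
\chi_-=-2i\{\phi,\chi\}+\cdots,\qquad
\la\Lambda O\ra=(e^{-i\phi}Oe^{i\phi})_{sd}\,.
\end{gather}
They are listed in Table~\ref{tab}. We removed the kaon tadpoles of $W_{10}$ and
$W_{11}$ by subtracting $2(\chi_s+\chi_d)$ and $2\la\chi\ra$ times the weak mass
term $\la\Lambda\chi_+\ra$, which has no on-shell amplitude~\cite{EKW}.

\begin{table}[t]
\centering\small
\begin{tabular}{rllrr}
\hline
$i$&$W_i$&cubic vertex$/4i$&$r_i^{+-}$&$r_i^{+0}$\\
\hline
0&$\la\Lambda u_\mu u^\mu\ra$&$p_1^2-p_3^2$&&\\
5&$\la\Lambda\{\chi_+,u_\mu u^\mu\}\ra$&
 $(\chi_s+\chi_b)q-(\chi_a+\chi_d)q'$&2&$-2$\\
8&$\la\Lambda u_\mu u^\mu\ra\la\chi_+\ra$&$2\la\chi\ra(p_1^2-p_3^2)$&4&4\\
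9&$\la\Lambda[\chi_-,u_\mu u^\mu]\ra$&
 $(\chi_b+\chi_d)q-(\chi_s+\chi_a)q'$&2&2\\
10&$\la\Lambda\chi_+^2\ra$&$(\chi_a+\chi_b)(\chi_a-\chi_b+\chi_d-\chi_s)$&0&8\\
12&$\la\Lambda\chi_-^2\ra$&$(\chi_a+\chi_b)(\chi_b-\chi_a+\chi_d-\chi_s)$&0&16\\
\hline
6&$\la\Lambda u_\mu\ra\la\chi_+u^\mu\ra$&
 $2(p_1^2-p_2^2)\,\phi_{sa}\phi_{ad}\la\chi\phi\ra$&0&$-12$\\
7&$\la\Lambda\chi_+\ra\la u_\mu u^\mu\ra$&
 $2(\chi_s-\chi_d)\,\phi_{sd}\la\partial_\mu\phi\,\partial^\mu\phi\ra$&$-4$&0\\
11&$\la\Lambda\chi_+\ra\la\chi_+\ra$&
 $2(\chi_d-\chi_s)\,\phi_{sd}\la\chi\phi^2\ra$&0&0\\
13&$\la\Lambda\chi_-\ra\la\chi_-\ra$&
 $2(\chi_d-\chi_s)\,\phi_{sa}\phi_{ad}\la\chi\phi\ra$&0&24\\
\hline
\end{tabular}
\caption{\label{tab}Weak vertices. Those in the upper part multiply
$\phi_{sa}\phi_{ab}\phi_{bd}$. The fields carry momenta $p_1,p_2,p_3$ in the
order written, $q=p_1^2+p_2^2-p_3^2$ and $q'=p_3^2+p_2^2-p_1^2$. The relative
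correction to each amplitude is $r_iN_iM^2/F_0^2$.}
\end{table}

In the local terms we neglect $\hat m$, so $\chi={\rm diag}(-y,y,2M^2)$, with
$y=B_0\delta m$ and $M$ the kaon mass at $\hat m=0$. For $A_{+-}$ one has
$(a,b)=(d,u)$ and $p_1^2=M^2$. For $A_{+0}$ one adds $(a,b)=(u,u)$, $(u,d)$ and
$(s,u)$, with the kaon on leg 1, 1 and 2. Their weights are $1+z_0$, $-1+z_0$
and $-2z_0$, where $z_0=y/4M^2$. For example, $W_0$ gives $y/2$ and $W_5$ gives
\[
M^2(2M^2-y)(1+z_0)+M^2(2M^2+y)(-1+z_0)=-M^2y\,,
\]
so $r_5^{+0}=-2$. In addition, $\pi^0$--$\eta$ mixing corrects $A_{+0}$ by
$-32(3L_7+L_8)M^2/F_0^2$, see Eq.~(20) of~\cite{CGPR}. Wave-function
renormalization is common to both amplitudes.

Following~\cite{CGPR}, we write $A_{+-}$ and $A_{+0}$ as their lowest-order
values times $1+\Delta_L^{(8)}+\Delta_C^{(8)}$ and
$1+\Delta_L^{(\varepsilon)}+\Delta_C^{(\varepsilon)}$, where $L$ denotes loops
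and $C$ counterterms. Subtracting the last two columns of the table gives
\begin{gather}
\label{local}
\Delta_C^{(\varepsilon)}-\Delta_C^{(8)}=x+n\,,\qquad
x=-96(3L_7+L_8^r)\frac{M^2}{F_0^2}\,,\qquad n=4N_*^r\frac{M^2}{F_0^2}\,,\\
N_*=-N_5-3N_6+N_7+2N_{10}+4N_{12}+6N_{13}+16(3L_7+L_8)\,.
\end{gather}

The term $x$ is fixed by $\ell_7$. The one-loop matching relations
are~\cite{GL85}
\begin{align}
\ell_7&=\frac{F_0^2}{8B_0m_s}\left(1+\tfrac{10}3\mu_\eta\right)
+4\left(L_4^r-L_6^r-9L_7-3L_8^r+\tfrac18\nu_K\right),\nonumber\\
B&=B_0\left[1-\tfrac13\mu_\eta-16(L_4^r-2L_6^r)M^2/F_0^2\right],\\
F&=F_0\left[1-\mu_K+8L_4^rM^2/F_0^2\right].\nonumber
\end{align}
Here $\mu_P=M_P^2\ln(M_P^2/\mu^2)/(32\pi^2F_0^2)$, evaluated at $M_K^2=M^2$ and
$M_\eta^2=4M^2/3$, and $\nu_K=[\ln(M^2/\mu^2)+1]/(32\pi^2)$. In (\ref{zeta})
$L_4$ and $L_6$ cancel, leaving
\begin{equation}
\zeta=1+\kappa+x\,,\qquad
\kappa=\frac{M^2}{16\pi^2F_0^2}
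\left[2\ln\frac{4M^2}{3\mu^2}+3\ln\frac{M^2}{\mu^2}+2\right].
\end{equation}
We eliminate $x$ and project $A_{+0}$ on the $I=2$ $\pi\pi$ phase $\delta_2$.
The one-loop form of (\ref{main}) is then
\begin{equation}
\label{nlo}
\Omega=\Omega_0\,
\frac{{\rm Re}\left[e^{-i\delta_2}\left(\zeta+n-\kappa
+\Delta_L^{(\varepsilon)}+\Delta_C^{(8)}\right)\right]}
{\left|1+\Delta_L^{(8)}+\Delta_C^{(8)}\right|}\,.
\end{equation}

This addresses both of the main errors of~\cite{CGPR}. First, $\eta'$ exchange
obeys (\ref{main}) by Section~\ref{limits}. It therefore cancels in $N_*$,
although it dominates $L_7$. By Section~\ref{model}, scalar exchange cancels too
for $Q_6$ in the minimal model, where $N_*=0$.

Second, $N_*$ runs slowly. Write $\mu\,dX^r/d\mu=-\Gamma_X/16\pi^2$. The
coefficients for $N_5$, $N_6$, $N_7$, $N_{10}$, $N_{12}$, $N_{13}$ are $\frac32$,
$-\frac14$, $-\frac98$, $\frac23$, $-\frac5{12}$, $0$~\cite{EKW}, and those for
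$L_7$, $L_8$ are $0$, $\frac5{48}$~\cite{GL85}. Hence
\begin{equation}
\Gamma_{N_*}=-13/24\,.
\end{equation}
Without $\ell_7$ one needs the whole of (\ref{local}), that is
$N_*-24(3L_7+L_8)$, whose coefficient is $-73/24$.

\section{Inputs and results}

The lattice value, after continuum and chiral extrapolation, is
$\ell_7=2.79(61)\cdot10^{-3}$~\cite{l7}. An earlier direct calculation gave
$2.5(1.4)\cdot10^{-3}$~\cite{l7old}. We take $R=38.1$, $m_s/\hat m=27.42$,
$F_\pi/F=1.062$ and $2B\hat m=1.021M_\pi^2$ from~\cite{FLAG}, with
$F_\pi=92.2$~MeV and $M_\pi=135$~MeV. Then
\begin{equation}
\label{zetanum}
\Omega_0=0.138\,,\qquad \zeta=0.76\pm0.17\,.
\end{equation}
The nonet result $\Omega=0.35\pm0.07$ corresponds, by (\ref{main}) and
(\ref{nonet}), to $\zeta$ between $2.0$ and $3.0$. The Lagrangian behind it thus
overestimates $\ell_7$ by a factor of about three. This conclusion needs no
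estimate of weak counterterms.

At $\mu=0.77$~GeV the published one-loop values are~\cite{CGPR,CENP}
\begin{equation}
\Delta_L^{(8)}=0.27+0.47i\,,\qquad
\Delta_L^{(\varepsilon)}=-0.70-0.21i\,,\qquad \Delta_C^{(8)}=0.10\,,
\end{equation}
so $\delta_2=-0.21$ at this order. With $M^2=0.237$~GeV$^2$ and $F_0\to F_\pi$
in the corrections, $\kappa=-0.356$. Equation (\ref{nlo}) becomes
\begin{equation}
\label{linear}
\Omega=0.052+0.025\,(10^3\ell_7-2.79)+0.093\,n\,.
\end{equation}

We have not computed $n$ in QCD, and what follows is an estimate. The model of
Section~\ref{model} gives $n=0$. As a check, the inputs of~\cite{CGPR},
$L_7=-0.32\cdot10^{-3}$ and $L_8^r=0.53\cdot10^{-3}$, correspond to
$\zeta=1.79$. With this value and $n=0$, (\ref{nlo}) gives $0.149$ against their
$0.159$. Their independent resonance estimate of the weak couplings thus
amounts to $n\approx0.1$.

Varying $\mu$ between $0.6$ and $1$~GeV changes $n$ by $\pm0.1$. On that
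criterion, and including $\ell_7$, the error on $\Omega$ would be $\pm0.02$. We
prefer $n=0\pm0.4$, the size of $M_K^2/M_\rho^2$. This is meant to cover
non-factorizable terms, heavier resonances, the other penguin operators and the
neglected $O(M_\pi^2)$ local terms.

For higher orders we compare forms of (\ref{nlo}) that agree at one loop.
Factoring out $\zeta$ gives $0.057$ and expanding the ratio gives $0.020$, so we
assign $\pm0.03$. The result is
\begin{equation}
\label{result}
\Omega=0.052\pm0.015_{\ell_7}\pm0.037_{n}\pm0.03_{\rm h.o.}=0.05\pm0.05\,.
\end{equation}

There is one tension. The value (\ref{zetanum}) implies
$3L_7+L_8^r=-0.04(6)\cdot10^{-3}$. The one-loop mixing angle then gives
$\Delta_{SU(2)}\approx2.0\%$ for isospin breaking in $K_{\ell3}$ decays, about
$2\sigma$ below the measured $2.82(38)\%$~\cite{Moulson}. Fixing $x$ from that
measurement would give $\Omega\approx0.17$. We use $\ell_7$ because it determines
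$x$ three times more precisely and is the quantity that enters (\ref{main}). An
independent continuum calculation of $\ell_7$ would test this choice.

We keep the electromagnetic and remaining small corrections of~\cite{CGPR}.
There they turn $\Omega=0.159(82)$ into $\hat\Omega_{\rm eff}=0.170(91)$.
Treating the difference, $0.011\pm0.04$, as independent of (\ref{result}) gives
$\hat\Omega_{\rm eff}=0.063\pm0.064$. With the matrix elements of~\cite{RBC},
Eq.~(27) of~\cite{ABB} reads
\begin{equation}
\epe={\rm Im}\lambda_t\left[20.02\,(1-\hat\Omega_{\rm eff})-4.64\right],
\qquad {\rm Im}\lambda_t=1.45(8)\cdot10^{-4}\,.
\end{equation}
Rescaling the error budget of~\cite{ABB}, we obtain
\begin{equation}
\epe=(20.5\pm6.1_{\rm lattice}\pm1.9_{\rm isospin}\pm1.5_{\rm other})
\cdot10^{-4}=(20.5\pm6.6)\cdot10^{-4}\,.
\end{equation}
The measured value is $(16.6\pm2.3)\cdot10^{-4}$, and the octet and nonet inputs
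gave $(17.4\pm6.1)\cdot10^{-4}$ and $(13.9\pm5.2)\cdot10^{-4}$~\cite{ABB}.

The improvement is confined to isospin breaking. The central value moves up,
and the error from this source falls from the $2.6\cdot10^{-4}$ of the octet
analysis to $1.9\cdot10^{-4}$. The total absolute error is not reduced, because
it is dominated by the lattice matrix element of $Q_6$, which now enters with a
larger weight.

\end{document}
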